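# Adjoining states: a short proof that traced and compact categories are cobordism algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spivak, Schultz and Rupel proved that lax monoidal functors from a compact category $C$ to $\mathbf{Set}$ classify the bijective-on-objects monoidal functors out of $C$. They proved a traced analogue, and deduced that objectwise-free traced and compact categories are algebras for oriented 1-cobordisms. We give a short proof of all these statements. The elements of a lax functor $P$ can be freely adjoined to any symmetric monoidal category as morphisms out of the unit, and the morphisms out of the unit in the resulting category are exactly the elements of $P$. Duality then enters through one standard lemma. We also determine exactly which monoidal categories satisfy the classification.

## 1. Statement and context

### Conventions

As in [SSR], monoidal categories are small, strict and symmetric. A *functor* between them is strict symmetric monoidal unless it is called strong. We write $ab$ for the object $a\otimes b$, and $a$ for $1_a$. A *state* of $a$ is a morphism $I\to a$.

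Let $\mathbf{Comp}$ be the category of compact categories (those in which every object has a dual) and functors. Let $\mathbf{Tr}$ be the category of traced categories and trace-preserving functors. A superscript $\mathrm{bo}$ denotes the full subcategory of the arrow category on the bijective-on-objects functors.

An *algebra* on $C$ is a lax symmetric monoidal functor $P:C\to\mathbf{Set}$. Write $u\cdot p=P(u)(p)$. The lax structure is an associative product $\boxtimes:Px\times Py\to P(xy)$ with a unit $e\in PI$, such that
$$(u\otimes v)\cdot(p\boxtimes q)=(u\cdot p)\boxtimes(v\cdot q),\qquad \sigma\cdot(p\boxtimes q)=q\boxtimes p. \tag{A}$$
Algebras and monoidal transformations form a category $\mathrm{Alg}(C)$.

If monoidal categories $X_B$ depend functorially on $B$, the Grothendieck construction $\int^B\mathrm{Alg}(X_B)$ is a fibration. Its objects are pairs $(B,P)$, and its morphisms are pairs $(F:B\to B',\ \alpha:P\to P'\circ X_F)$. The construction $\mathrm{Int}$ of [JSV] is recalled in Section 4.

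### The theorems

We keep the names used in [SSR].

**Theorem B.** *There are equivalences of fibrations, over $\mathbf{Comp}$ and $\mathbf{Tr}$ respectively,*
$$\mathbf{Comp}^{\mathrm{bo}}\simeq\int^{C\in\mathbf{Comp}}\mathrm{Alg}(C),\qquad \mathbf{Tr}^{\mathrm{bo}}\simeq\int^{T\in\mathbf{Tr}}\mathrm{Alg}(\mathrm{Int}\,T),$$
*where the left sides are fibred by taking domains.*

Let $LO$ be the free monoid on a set $O$. Let $MO$ be the free monoid with involution, whose elements are words in letters $\ell,\ell^*$ for $\ell\in O$. The monoidal category $\mathbf{Cob}/O$ has object monoid $MO$. Its morphisms are the $O$-labelled oriented 1-cobordisms, up to diffeomorphism fixing the boundary.

An involution-preserving homomorphism $\phi:MO\to MO'$ acts by *cabling*: each component labelled $\ell$ is replaced by parallel copies, labelled and oriented according to the word $\phi\ell$. This makes $\mathbf{Cob}/O$ functorial on the Kleisli category $\mathbf{Set}_M$, and by restriction on $\mathbf{Set}_L$.

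Let $\mathbf{TrFr}$ consist of the traced categories with object monoid some $LO$, and all traced functors between them.

For the compact analogue we spell out the convention under which the free compact category monad is $M$, as in [SSR, §3.5]. A category *with strict duals* has an involution on objects, with $(ab)^*=b^*a^*$, and units of duality $\eta_a:I\to aa^*$ such that
$$\eta_I=1,\qquad \eta_{ab}=(a\otimes\eta_b\otimes a^*)\circ\eta_a,\qquad \eta_{a^*}=\sigma\circ\eta_a. \tag{D}$$
Nested cups give $\mathbf{Cob}/O$ strict duals, and cabling preserves them. Let $\mathbf{CompFr}$ consist of the categories with strict duals whose involutive monoid of objects is some $MO$, and the functors preserving $*$ and $\eta$. In [SSR, §3.5] both categories are formally defined through bijective-on-objects functors out of free categories. Section 5 shows that the two descriptions agree.

**Theorem A.** *There are equivalences, over $\mathbf{Set}_L$ and $\mathbf{Set}_M$ respectively,*
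$$\mathbf{TrFr}\simeq\int^{O\in\mathbf{Set}_L}\mathrm{Alg}(\mathbf{Cob}/O),\qquad \mathbf{CompFr}\simeq\int^{O\in\mathbf{Set}_M}\mathrm{Alg}(\mathbf{Cob}/O).$$

The fibre of the first equivalence over $O$ is Theorem 0 of [SSR]. The appendix of [SSR], which compares strict and strong functors, is a separate result and is not treated here.

### Previous proofs

The only proof of both theorems in this generality that I know is the original. It passes from algebras to pointed endoprofunctors, then to monoids in an equipment of monoidal profunctors, and then to bijective-on-objects functors. The last step uses a theory of exact equipments and their factorization systems.

More direct arguments exist for special cases and analogues.

- Dancso, Halacheva and Robertson [DHR] identify linear circuit algebras with wheeled props, a one-colour form of Theorem 0.
- Raynor [Ra] treats coloured versions through Brauer diagrams.
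- Fong and Spivak [FS] prove the analogue of Theorem A for hypergraph categories.

The simplest existing method, found in [FS] and [Ra] and at the core of [SSR, §3.4], takes $P(ba^*)$ as the set of morphisms $a\to b$ and composes using a cap. This is a change of enriching base [EK]. Because duals are built into the operations, one must calculate with them to verify the monoidal category axioms, to recover the algebra from the category, and to recover the category from the algebra.

### What is new

We replace $P(ba^*)$ by a construction that does not mention duals. Its associativity and unit laws hold on representatives, and recovering the algebra takes one line. Its universal property handles all morphisms, including those that change the base. The proof of Theorem B uses no profunctors, equipments or factorization theorem, and no calculation with cups and caps beyond the standard bijection $D(a,b)\cong D(I,ba^*)$.

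The construction is a form of the *monoidal indeterminates* of Hermida and Tennent [HT]. Its formulas are also those for parametrized maps [FST]. The contribution here is the observation that adjoining a whole algebra creates no further states, and that this proves the theorems. Theorem C in Section 6 is also new, as far as I know.

Besides elementary facts about duals, we use Mac Lane's coherence theorem [ML] and the basic theorem on $\mathrm{Int}$ [JSV, HK]. The original proof uses both. It also quotes the freeness of $\mathbf{Cob}/O$ [KL, Ab], which we prove in the form needed.

## 2. Adjoining states

A functor $H:C\to E$ has an *algebra of states*
$$\Gamma H(x)=E(I,Hx),\qquad u\cdot s=Hu\circ s,\qquad s\boxtimes t=s\otimes t,\qquad e=1_I.$$
The same definition applies to strong functors, after inserting their coherence isomorphisms. Monoidally isomorphic functors have isomorphic algebras. A strong functor $G$ out of $E$ induces an algebra map $\Gamma H\to\Gamma(GH)$, namely $s\mapsto Gs$.

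Call an identity-on-objects functor an *extension*.

**Proposition 1.** *Let $P$ be an algebra on any monoidal category $C$. There are an extension $J_P:C\to C[P]$ and an isomorphism of algebras $P\to\Gamma J_P$, written $p\mapsto\hat p$, with the following property. For every functor $H:C\to E$ and algebra map $\alpha:P\to\Gamma H$, there is a unique functor $G:C[P]\to E$ with $GJ_P=H$ and $G\hat p=\alpha p$.*

*Proof.* A *term* $a\to b$ consists of an object $x$, an element $p\in Px$ and a morphism $f:xa\to b$. We write it $(p,f)$, and think of it as $f$ with $p$ plugged into its first input. The morphisms $[p,f]$ of $C[P]$ are terms modulo the equivalence relation generated by
$$(u\cdot p,\ f)\sim(p,\ f\circ(u\otimes a)). \tag{1}$$
Given also terms $(q,g):b\to c$ and $(p',f'):a'\to b'$, with $q\in Py$ and $p'\in Px'$, put
$$\begin{aligned}
(q,g)\circ(p,f)&=\big(q\boxtimes p,\ g\circ(y\otimes f)\big),\\
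(p,f)\otimes(p',f')&=\big(p\boxtimes p',\ (f\otimes f')\circ(x\otimes\sigma_{x',a}\otimes a')\big).
\end{aligned}$$
For $h$ in $C$ put $J_Ph=[e,h]$.

*The axioms.* Both operations respect (1) in each variable, by the first equation of (A), functoriality of $\otimes$ and naturality of $\sigma$. Both are associative on terms. Indeed, either bracketing of a triple composite gives
$$\big(r\boxtimes q\boxtimes p,\ h\circ(z\otimes g)\circ(zy\otimes f)\big),$$
and either bracketing of a triple tensor gives $\big(p\boxtimes p'\boxtimes p'',\ (f\otimes f'\otimes f'')\circ\pi\big)$, where $\pi$ is the permutation $xx'x''aa'a''\to xax'a'x''a''$. The units are $(e,1_a)$ and $(e,1_I)$, and $J_P$ preserves both operations.

By naturality of $\sigma$ in $C$, the two sides of the interchange law are
$$(q\boxtimes q'\boxtimes p\boxtimes p',\ k\circ\pi_1)\quad\text{and}\quad(q\boxtimes p\boxtimes q'\boxtimes p',\ k\circ\pi_2).$$
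Here $k=(g\circ(y\otimes f))\otimes(g'\circ(y'\otimes f'))$, and the $\pi_i$ are the permutations onto its domain $yxay'x'a'$. Take $u=y\otimes\sigma_{y',x}\otimes x'$. By (A), $u$ carries the first product to the second. By coherence, $\pi_1=\pi_2\circ(u\otimes aa')$. So the two terms are related by (1).

The two sides of the naturality equation for $J_P\sigma$ are
$$(p\boxtimes p',\ (f'\otimes f)\circ\pi_1)\quad\text{and}\quad(p'\boxtimes p,\ (f'\otimes f)\circ\pi_2),$$
where the $\pi_i$ are now the permutations onto $x'a'xa$. They are related in the same way, by $u=\sigma_{x,x'}$. The remaining symmetry axioms are images under $J_P$ of those in $C$.

*The states.* A term $I\to b$ is a pair $(p,\ f:x\to b)$. The map $(p,f)\mapsto f\cdot p$ respects (1). It is inverse to $p\mapsto\hat p:=[p,1]$, because $(p,f)\sim(f\cdot p,1)$. The definitions give
$$J_Pu\circ\hat p=\widehat{u\cdot p},\qquad \hat p\otimes\hat q=\widehat{p\boxtimes q},\qquad \hat e=1_I.$$
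So $p\mapsto\hat p$ is an isomorphism of algebras.

*The universal property.* We have
$$[p,f]=J_Pf\circ(\hat p\otimes a), \tag{2}$$
which forces $G[p,f]=Hf\circ(\alpha p\otimes Ha)$. This formula respects (1) because $\alpha$ is natural. It satisfies $GJ_P=H$ because $\alpha e=1_I$, so it preserves identities and symmetries. Finally,
$$\begin{aligned}
G[q,g]\circ G[p,f]&=H\big(g\circ(y\otimes f)\big)\circ(\alpha q\otimes\alpha p\otimes Ha),\\
G[p,f]\otimes G[p',f']&=H\big((f\otimes f')\circ(x\otimes\sigma_{x',a}\otimes a')\big)\circ(\alpha p\otimes\alpha p'\otimes H(aa')).
\end{aligned}$$
Since $\alpha$ preserves products, $G$ preserves composition and tensor. ∎

## 3. Theorem B for compact categories

If $a^*$ is a dual of $a$ in $D$, with unit $\eta$, there is the standard bijection
$$D(a,b)\cong D(I,ba^*),\qquad f\mapsto(f\otimes a^*)\circ\eta. \tag{3}$$

**Lemma 2.** *A strong functor $G$ out of $D$ is bijective on $D(a,b)$ if and only if it is bijective on the states of $ba^*$.*

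*Proof.* Up to coherence isomorphisms, $G\eta$ exhibits $G(a^*)$ as a dual of $Ga$. So $G$ commutes with the bijections (3). ∎

Since functors preserve duals, an extension of a compact category has compact codomain.

**Corollary 3.** *Let $J:C\to D$ be an extension of a compact category, and let $H:C\to E$ be a functor. Taking states is a bijection from the functors $G:D\to E$ with $GJ=H$ to the algebra maps $\Gamma J\to\Gamma H$.*

*Proof.* Proposition 1, applied to the identity of $\Gamma J$, gives a functor $C[\Gamma J]\to D$ under $C$ with $\hat s\mapsto s$. It is bijective on objects and on states, so it is an isomorphism by Lemma 2. Hence $D$ has the universal property of $C[\Gamma J]$. ∎

Two formal remarks apply to both halves of Theorem B. First, renaming objects makes any bijective-on-objects functor isomorphic, under its domain, to an extension. So we may restrict to extensions. Second, a functor over a base is an equivalence over that base provided that

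1. it is essentially surjective on each fibre, and
2. between any two objects, it is bijective on the morphisms over each base morphism.

Such an equivalence preserves and reflects cartesian morphisms. If its target is a fibration, then so is its source, and it is an equivalence of fibrations.

*Proof of Theorem B, compact case.* Send an extension $J:C\to D$ to $(C,\Gamma J)$. Send a commutative square $GJ=J'F$ to $(F,\ s\mapsto Gs)$. Condition 1 holds because $P\cong\Gamma J_P$. Condition 2 is Corollary 3 with $H=J'F$, since $\Gamma(J'F)=(\Gamma J')\circ F$. ∎

## 4. Theorem B for traced categories

We write traces as $\mathrm{Tr}^u:T(au,bu)\to T(a,b)$. We use the following facts from [JSV, §§3–5], with the correction to the 2-cells made in [HK].

**(J1)** A compact category has a canonical trace, preserved by functors between compact categories. The source of a fully faithful functor $H$ into a traced category inherits a trace, and a functor $K$ is then traced whenever $HK$ is.

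**(J2)** For traced $T$ there is a compact category $\mathrm{Int}\,T$. Its objects are pairs $(a,u)$ of objects of $T$, with $(a,u)(a',u')=(aa',u'u)$. A morphism $(a,u)\to(b,v)$ is a morphism $f:av\to bu$ of $T$. Its composite with $g:bw\to cv$ is
$$\mathrm{Tr}^v\big(awv\cong avw\xrightarrow{f\otimes w}buw\cong bwu\xrightarrow{g\otimes u}cvu\cong cuv\big).$$
The tensor of morphisms is that of $T$, with inputs and outputs permuted into place. Identities and symmetries are the evident permutations.

Applying traced functors componentwise makes $\mathrm{Int}$ a functor $\mathbf{Tr}\to\mathbf{Comp}$. The functor $N:T\to\mathrm{Int}\,T$ with $Na=(a,I)$ is fully faithful, traced and natural in $T$. The object $(I,u)$ is dual to $Nu$, so $(a,u)=Na\otimes(Nu)^*$.

**(J3)** Let $D$ be compact. Every traced functor $T\to D$ extends along $N$, up to monoidal isomorphism, to a strong functor $\mathrm{Int}\,T\to D$. Two strong functors $\mathrm{Int}\,T\to D$ with monoidally isomorphic restrictions along $N$ are monoidally isomorphic.

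As in [SSR], we pass from compact to traced categories by restricting to the objects $Na$.

*Proof of Theorem B, traced case.* Send a traced extension $K:T\to S$ to $(T,\Gamma(\mathrm{Int}\,K))$, and act on squares by applying $\mathrm{Int}$ and taking states. Explicitly, the algebra is $(a,u)\mapsto S(u,a)$.

*Condition 1.* Let $P$ be an algebra on $\mathrm{Int}\,T$, and put $D=(\mathrm{Int}\,T)[P]$. Let $S$ have the objects of $T$, with $S(a,b)=D(Na,Nb)$. Then $J_PN=HK$, where $K:T\to S$ is an extension and $H:S\to D$ is fully faithful. By (J1), $S$, $H$ and $K$ are traced.

Extend $H$ to $\bar H:\mathrm{Int}\,S\to D$ by (J3). The functors $\bar H\circ\mathrm{Int}\,K$ and $J_P$ both restrict to $HK$ up to monoidal isomorphism, so they are monoidally isomorphic. Moreover, $\bar H$ is bijective on morphisms $Nu\to Na$. By Lemma 2 it is bijective on the states of every $(a,u)$. Therefore
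$$\Gamma(\mathrm{Int}\,K)\cong\Gamma(\bar H\circ\mathrm{Int}\,K)\cong\Gamma J_P\cong P.$$

*Condition 2.* Let $K:T\to S$ and $K':T'\to S'$ be traced extensions, and let $F:T\to T'$ be traced. By Corollary 3, the morphisms over $F$ between their algebras correspond to functors
$$G:\mathrm{Int}\,S\to\mathrm{Int}\,S'\quad\text{with}\quad G\circ\mathrm{Int}\,K=\mathrm{Int}(K'F).$$
We must show that each such $G$ equals $\mathrm{Int}\,G_0$ for exactly one traced $G_0$ with $G_0K=K'F$.

We have $G(a,I)=(Fa,I)$, and $N$ is a full embedding. So there is a unique functor $G_0$ with $NG_0=GN$, and by naturality of $N$ it is the only candidate. It is traced by (J1). It satisfies $G_0K=K'F$ because
$$NG_0K=G\circ\mathrm{Int}\,K\circ N=NK'F.$$
Thus $G$ and $\mathrm{Int}\,G_0$ agree on the images of $N$ and of $\mathrm{Int}\,K$. By (3), every state of $(a,u)$ in $\mathrm{Int}\,S$ has the form
$$\big(Nf\otimes(I,u)\big)\circ(\mathrm{Int}\,K)(\eta),$$
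where $f:u\to a$ is in $S$ and $\eta$ is the unit for $Nu$ in $\mathrm{Int}\,T$. So $G$ and $\mathrm{Int}\,G_0$ agree on states, and they are equal by Corollary 3. ∎

## 5. Theorem A

It remains to restrict Theorem B to free categories. The two lemmas below are classical in substance [KL, Ab].

Let $WO$ be the full subcategory of $\mathbf{Cob}/O$ on the unstarred words $LO$. A morphism of $WO$ is a label-preserving bijection $\pi$ together with a finite multiset $\lambda$ of labels, recording the circles. The category $WO$ is traced by (J1), and its trace glues the traced outputs to the traced inputs. Cabling makes $W$ a functor $\mathbf{Set}_L\to\mathbf{Tr}$.

**Lemma 4.** *There is a monoidal equivalence $\mathbf{Cob}/O\to\mathrm{Int}\,WO$, strictly natural in $O\in\mathbf{Set}_L$.*

*Proof.* For $w\in MO$, let $w^+$ list the unstarred letters from left to right, and let $w^-$ list the labels of the starred letters from right to left. The map $w\mapsto(w^+,w^-)$ is a surjective homomorphism of object monoids.

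Each interval of a cobordism $v\to w$ starts at a point of $v^+w^-$ and ends at a point of $w^+v^-$. So such a cobordism is the same labelled 1-manifold as a morphism $v^+w^-\to w^+v^-$ of $WO$. This gives the bijections on hom-sets.

The composition formula in (J2) glues two such manifolds along the positive part of their common boundary by composing, and along the negative part by tracing. It is therefore composition of cobordisms. On both sides the tensor is disjoint union, identities and symmetries are cylinders, and Kleisli morphisms act by cabling. ∎

**Lemma 5.**

(a) *If $S$ is traced, each homomorphism $\phi:LO\to\mathrm{Ob}\,S$ is the object map of a unique traced functor $WO\to S$.*

(b) *If $D$ has strict duals, each involution-preserving homomorphism $\phi:MO\to\mathrm{Ob}\,D$ is the object map of a unique functor $\mathbf{Cob}/O\to D$ preserving $\eta$.*

*Proof.* (a) Put $d_a=\mathrm{Tr}^a(1_a):I\to I$. The circle labelled $\ell$ is $d_\ell$. So we must send $(\pi,\lambda)$ to the permutation determined by $\pi$, tensored with $\bigotimes_{\ell\in\lambda}d_{\phi\ell}$. By coherence and the centrality of scalars, this defines a functor $\Phi$.

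By the vanishing axioms, it suffices to show that $\Phi$ preserves the trace of each $f:a\ell\to b\ell$ over a single letter $\ell$. According as the last input is or is not joined to the last output, we can write
$$f=g\otimes\ell\qquad\text{or}\qquad f=(h\otimes\ell)\circ(c\otimes\sigma_{\ell,\ell})\circ(g\otimes\ell).$$
In any traced category, the traces of these expressions are $g\otimes d_\ell$ and $h\circ g$, by superposing, naturality and yanking. Since $\Phi$ preserves all four expressions, it preserves the trace of $f$.

(b) The functor is unique because cups, caps and symmetries generate $\mathbf{Cob}/O$, and the unit of a duality determines its counit.

For existence, part (a), (J3) and Lemma 4 give a strong functor $\Psi:\mathbf{Cob}/O\to D$ with isomorphisms $\theta_\ell:\Psi\ell\to\phi\ell$. By uniqueness of duals there are isomorphisms $\theta_{\ell^*}:\Psi(\ell^*)\to(\phi\ell)^*$ such that $\theta_\ell\otimes\theta_{\ell^*}$ carries $\Psi\eta_\ell$ to $\eta_{\phi\ell}$. For a word $w=w_1\cdots w_n$, let $\theta_w$ be the composite
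$$\Psi w\cong\Psi w_1\otimes\cdots\otimes\Psi w_n\xrightarrow{\ \theta_{w_1}\otimes\cdots\otimes\theta_{w_n}\ }\phi w.$$
Conjugating $\Psi$ by the $\theta_w$ turns its coherence isomorphisms into identities. The resulting strict functor has object map $\phi$ and preserves each $\eta_\ell$. By (D) it preserves every $\eta_w$. ∎

*Proof of Theorem A.* Pull the traced half of Theorem B back along $W:\mathbf{Set}_L\to\mathbf{Tr}$. By Lemma 4, the algebra side is equivalent over $\mathbf{Set}_L$ to $\int^O\mathrm{Alg}(\mathbf{Cob}/O)$.

On the other side, the objects are traced extensions $K:WO\to S$. The morphisms are pairs $(\phi,G)$ with $G$ traced and $GK=K'\circ W\phi$. By Lemma 5(a), each traced $S$ with object monoid $LO$ admits exactly one such $K$. Each traced $G:S\to S'$ admits exactly one such $\phi$, namely its object map: the square commutes because its two sides are traced functors out of $WO$ that agree on objects. So this side is isomorphic to $\mathbf{TrFr}$.

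Now pull the compact half back along $\mathbf{Cob}/(-):\mathbf{Set}_M\to\mathbf{Comp}$. An extension $J:\mathbf{Cob}/O\to D$ gives $D$ strict duals, with units $J\eta_w$. By Lemma 5(b), each object of $\mathbf{CompFr}$ arises from exactly one such $J$.

If $GJ=J'\circ(\mathbf{Cob}/\phi)$, then $G$ has object map $\phi$ and preserves $*$ and $\eta$. Conversely, if $G$ preserves $*$ and $\eta$, its object map $\phi$ satisfies this equation by the uniqueness in Lemma 5(b). So the pulled-back category of extensions is isomorphic to $\mathbf{CompFr}$. ∎

## 6. How much duality is needed

This section is not needed for Theorems A and B. Because Proposition 1 holds for every monoidal category, it also identifies the exact hypothesis behind the classification.

**Theorem C.** *For a monoidal category $C$, the following are equivalent.*

(i) *$\Gamma$ is an equivalence from the category of extensions of $C$, with functors under $C$, to $\mathrm{Alg}(C)$.*

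(ii) *For each object $a$ there are an object $x$ and morphisms $\eta:I\to ax$ and $\varepsilon:xa\to I$ satisfying the single triangle identity $(a\otimes\varepsilon)\circ(\eta\otimes a)=1_a$.*

*Proof.* Assume (ii), and let $J:C\to D$ be an extension. The maps
$$f\mapsto(f\otimes x)\circ J\eta,\qquad s\mapsto(b\otimes J\varepsilon)\circ(s\otimes a)$$
exhibit $D(a,b)$ as a retract of $D(I,bx)$, naturally in $J$. A retract of a bijection is a bijection. So a morphism of extensions that is bijective on states is an isomorphism. This is all that Section 3 used about compactness, and (i) follows.

Assume (i). For every extension $J:C\to D$, the comparison $C[\Gamma J]\to D$ becomes invertible under $\Gamma$, so it is invertible. By (2), every morphism $a\to I$ of $D$ then has the form $J\varepsilon\circ(s\otimes a)$, with $s\in D(I,x)$ and $\varepsilon\in C(xa,I)$ for some $x$.

Fix $a$. We apply this to the extension obtained by freely adjoining a morphism $a\to I$. Let $Q$ be the algebra on $C^{\mathrm{op}}$ given by
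$$Qy=\coprod_{n\ge0}C(y,a^n)/\Sigma_n,$$
with product $\otimes$, and put $D=(C^{\mathrm{op}}[Q])^{\mathrm{op}}$. The map $[q,f]\mapsto(q\otimes c)\circ f$ is a bijection
$$D(b,c)\cong\coprod_{n\ge0}C(b,a^nc)/\Sigma_n,$$
with inverse $k\mapsto[1_{a^n},k]$. If $s$ is represented by $\eta:I\to a^nx$, then $J\varepsilon\circ(s\otimes a)$ is represented by $(a^n\otimes\varepsilon)\circ(\eta\otimes a)$ in the summand $n$.

The element $1_a$ of the summand $n=1$ of $D(a,I)$ must have this form. This forces $n=1$ and $(a\otimes\varepsilon)\circ(\eta\otimes a)=1_a$. ∎
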